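\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}

\title{The radius of the circular hydraulic jump\\ in the boundary layer equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the steady boundary layer equations for a liquid film that spreads radially on a horizontal plate under gravity. Using an averaged model, Bohr, Dimon and Putkaradze predicted that the radius of the circular hydraulic jump scales like $r_*=q^{5/8}\nu^{-3/8}g^{-1/8}$. We prove, without averaging, that $r_*$ is the exact order of the largest radius that the film can reach without separating. No thin monotone inflow remains attached beyond $Cr_*$, however fast it is. Conversely, a continuum of solutions issues from Watson's point source, and their breakdown radii come close to every prescribed value below $cr_*$. This also justifies the upstream influence predicted by Bowles and Smith and by Higuera. The proofs use a multiscale barrier argument, an indefinite energy which isolates the unstable direction, and a relative entropy.
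\end{abstract}

\tableofcontents

\section{Introduction}

A vertical jet of liquid that hits a horizontal plate spreads out as a fast thin film. At a well-defined radius the film thickens abruptly, and an eddy appears on the plate. This is the circular hydraulic jump. Its theory starts with Rayleigh \cite{Ray}, and the central question has always been to predict its radius. Inviscid models fail to do so, because viscosity acts across the whole film long before the jump is reached \cite{Wat,BDP}.

The standard viscous model, which goes back to Kurihara and Tani \cite{Tani}, is the Prandtl system with a free surface $z=h(r)$ and a hydrostatic pressure:
\begin{equation}\label{film}
\begin{aligned}
&uu_r+wu_z=-gh_r+\nu u_{zz},\qquad (ru)_r+rw_z=0,\qquad 0<z<h(r),\\
&u_{|z=0}=w_{|z=0}=0,\qquad u_{z|z=h}=0,\qquad r\int_0^{h}u\,dz=q .
\end{aligned}
\end{equation}
Here $(u,w)$ is the velocity, $\nu$ the viscosity, $g$ the gravity and $2\pi q$ the flow rate. A derivation is given in \cite{WPB}. The parameters define a radius and a depth,
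\[
r_*=q^{5/8}\nu^{-3/8}g^{-1/8},\qquad h_*=(q\nu/g)^{1/4}.
\]
Our purpose is to show that $r_*$ measures how far a solution of \eqref{film} can travel before its wall shear $\tau(r):=u_z(r,0)$ vanishes.

\subsection{The problem and earlier work}

For $g=0$, Watson \cite{Wat} found the exact solution
\begin{equation}\label{watson}
u=\frac{3q^2}{\nu r^3}\,W\Big(\frac{3qz}{\nu r^2}\Big),\qquad h=\frac{L\nu r^2}{3q},\qquad L=\frac{\pi}{\sqrt3},
\end{equation}
where $W$ is the increasing function on $[0,L]$ such that
\[
W''+W^2=0,\qquad W(0)=W'(L)=0,\qquad \int_0^LW=1 .
\]
It has positive wall shear for all $r>0$. For $g>0$, Bohr, Dimon and Putkaradze \cite{BDP} averaged \eqref{film} over the depth with a prescribed velocity profile. They connected two solutions of the resulting ordinary differential equation by a shock, and found that its radius is of order $r_*$. Richer families of profiles were used later, see \cite{WPB,WK}. Note that this law is not a consequence of dimensional analysis: the inflow carries further parameters, and it is not clear that solutions of \eqref{film} have to separate at all. Surface tension is neglected in \eqref{film}. Its role at low flow rates is debated \cite{Bha,DAB,Mal}, and we do not consider it.

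The full system has been studied by formal asymptotics and numerically. Gajjar and Smith \cite{GS} found that the coupling between pressure and depth creates a mode which grows very fast in the downstream direction. Bowles and Smith \cite{BS} and Higuera \cite{H1,H2} concluded that conditions downstream influence the whole film, although it is parabolic in appearance and much faster than gravity waves. Accordingly, one expects a one-parameter family of flows with the same behaviour \eqref{watson} at the source.

The mathematical theory of steady separation concerns the Prandtl equation with a \emph{given} pressure. Local solutions were constructed by Oleinik \cite{OS}. Separation under an adverse gradient was studied by Matsui and Shirota \cite{MS}, by Caffarelli and E \cite{E}, and by Shen, Wang and Zhang \cite{SWZ}. Dalibard and Masmoudi \cite{DM} established Goldstein's square root law, and other rates were obtained recently by Duong, Ghoul, Iyer and Maekawa \cite{DGIM}. These results do not apply to \eqref{film}, where the pressure gradient is an unknown with no a priori sign or size. We are not aware of an earlier proof of existence, non-uniqueness or breakdown for \eqref{film} with $g>0$.

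\subsection{Main results}

We consider classical solutions on an interval $I$ of radii: $h\in C^1(I)$ is positive, and $u,u_r,u_z,u_{zz}$ are continuous on $\{r\in I,\ 0\le z\le h(r)\}$. A solution is \emph{attached} if $u_z\ge0$ and $\tau>0$. A \emph{source flow} is an attached solution on an interval $(0,R)$ for which the ratio of $u$ to the velocity \eqref{watson} on the same streamline tends to $1$ as $r\to0$, uniformly across the film.

Our assumptions on an inflow $u_0=u(r_0,\cdot)$ are the following:
\begin{enumerate}[(H1)]
\item $u_0$ is non-decreasing and $\partial_zu_0(0)>0$;
\item $r_0\le r_*$, and $\displaystyle u_0(z)^2\ge \frac{q}{r_0h_*^2}\int_0^zu_0$ for $0\le z\le h(r_0)$.
\end{enumerate}
Assumption (H2) says that the film is thin. It holds for every concave profile satisfying (H1) with $r_0\le r_*$ and $h(r_0)\le h_*$. It also holds for any fixed inflow satisfying (H1) once $g$ is small. No upper bound on the velocity is imposed.

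\begin{theorem}\label{thm1}
There is a universal constant $C$ with the following property. Let $(u,w,h)$ solve \eqref{film} on $[r_0,R)$, with an inflow satisfying (H1)--(H2). If $\tau>0$ on $[r_0,R)$, then
\[
R\le Cr_*\qquad\text{and}\qquad h\le Ch_* .
\]
Thus any such solution which extends beyond $Cr_*$ separates at a radius not exceeding $Cr_*$.
\end{theorem}

\begin{theorem}\label{thm2}
There is a universal constant $c>0$ and a family of pairwise distinct source flows, indexed by $\rho\in(0,c]$, with the following properties. The flow of index $\rho$ is defined on $(0,R)$, where
\[
\rho<R/r_*\le\rho+\rho^{22}.
\]
It satisfies $h_r>0$ on $(0,R)$, and
\[
h(r)=\frac{L\nu r^2}{3q}\Big(1+O\big((r/r_*)^8\big)\Big)\quad\text{for } r\le\rho r_*,
\]
uniformly in $\rho$. It breaks down at $R$, in the sense that
\begin{equation}\label{break}
\limsup_{r\to R}\ \frac{h_r(r)}{\tau(r)}=+\infty .
\end{equation}
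\end{theorem}

A source flow satisfies (H1)--(H2) at every small radius. We therefore obtain the scaling law in the following form.

\begin{corollary}
The supremum of the radii reached by source flows equals $\kappa\,q^{5/8}\nu^{-3/8}g^{-1/8}$, where $\kappa$ is a universal constant with $0<\kappa<\infty$.
\end{corollary}

\begin{remark}
\begin{itemize}
\item By Theorem \ref{thm2}, the source alone gives no lower bound on the breakdown radius. Hence $r_*$ is the scale of the \emph{largest} possible radius.
\item Property \eqref{break} implies that $\liminf\tau=0$ or $\limsup h_r=+\infty$ at $R$. The formal theory predicts the first alternative, but we do not exclude the second.
\item We describe the film up to the foot of the jump. We do not construct the eddy beyond it, and we do not compute $\kappa$.
\end{itemize}
\end{remark}

The main point in Theorem \ref{thm1} is that an attached film cannot remain thick throughout a fast rise of the pressure. This has to be shown for pressures which may oscillate at all scales. We do so by iterating a separation criterion in the spirit of Stratford's \cite{Str}.

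For Theorem \ref{thm2}, the difficulty is that gravity is a singular perturbation near the source: the unstable mode grows at the rate $(r/r_*)^{-24}$ in the variable $\log r$. We use a nonlinear version of the quotient estimate of Guo and Iyer \cite{GI}. The free surface adds one negative square to the energy, and this allows a shooting argument of Wa\.zewski type. Once the unstable mode has taken over, we combine a relative entropy with a one-sided bound on $u_{zz}$. As in \cite{DM}, this curvature is controlled by a maximum principle in von Mises variables; the bound itself is modelled on that of Aronson and B\'enilan \cite{AB}.

\section{Strategy of proof}

From now on we measure $r$, $z$ and $u$ in the units $r_*$, $h_*$ and $q/(r_*h_*)$, so that $q=\nu=g=1$.

\subsection{Von Mises variables}

As long as $u>0$ for $z>0$, we may set
\[
t=\frac{r^3}3,\qquad \psi=r\int_0^zu\in[0,1],\qquad B=\frac{u^2}2+h .
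\]
Then $B_\psi=u_z/r$, and \eqref{film} becomes
\begin{equation}\label{vM}
B_t=uB_{\psi\psi},\qquad B_{|\psi=0}=h,\qquad B_{\psi|\psi=1}=0,\qquad rh=H:=\int_0^1\frac{d\psi}u .
\end{equation}

\begin{lemma}\label{lem:mono}
If (H1) holds and $\tau>0$ on $[r_0,R)$, the solution is attached.
\end{lemma}

\begin{proof}
While $u>0$ for $z>0$, the function $B_\psi$ is a weak solution of $\partial_tB_\psi=(uB_{\psi\psi})_\psi$, and it is non-negative on the parabolic boundary. Testing with $(B_\psi+\theta)_-$ for $\theta>0$ gives $B_\psi\ge0$. The set of $r$ such that $u>0$ for $z>0$ on $[r_0,r]$ is open because $\tau>0$. It is closed because $u_z\ge0$ and $\tau>0$.
\end{proof}

The following statement is the core of Theorem \ref{thm1}, and it is used again for Theorem \ref{thm2}. Its proof does not use the relation $rh=H$.

\begin{proposition}[A fast pressure rise makes the slow layer thin]\label{prop:rise}
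Consider an attached solution on $[t_1,t_2]$, and let $v,\ell>0$ be such that
\[
h(t_2)-h(t_1)\ge v^2,\qquad t_2-t_1\le\ell .
\]
Then at some $t\in[t_1,t_2]$,
\[
\int_{\{u(t,\cdot)<v/2\}}\frac{d\psi}{u(t,\psi)}\le C\Big(\ell+\sqrt{\ell/v}\Big).
\]
\end{proposition}

\subsection{Self-similar variables}

Define $\xi\in[0,L]$ by $\psi=\int_0^\xi W$, and denote $\partial_\xi$ by a prime. The quantities $W$, $\xi$ and $\sqrt\psi$ are comparable. We set $\alpha=W'(0)$ and
\begin{gather*}
s=\log t,\qquad \eps=\frac{t^3}r=\frac{r^8}{27},\qquad V=tu=Wm,\qquad n=\frac1m,\qquad N=\frac Ht=\int_0^Ln\,d\xi,\\
P=t^3h_t,\qquad \omega=t^2B_\psi=m(Wm)',\qquad F=\frac{m_s}m .
\end{gather*}
Watson's profile is $m=1$, and $\eps_s=\frac83\eps$. Since $h=\eps N/t^2$, system \eqref{vM} reads
\begin{equation}\label{ss}
W^2m(F-1)=\omega'-Pn,\qquad m'(L)=0,\qquad N_s=\zeta:=\frac P\eps-\frac23N .
\end{equation}
Expanding $\omega'$, and evaluating \eqref{ss} at $\xi=0$, we find
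\begin{equation}\label{wall}
\omega'=W(mm')'+3W'mm'-W^2m^2,\qquad P=3\alpha\, m(0)^2m'(0).
\end{equation}
Let $\cH=\{n\in H^2(0,L):n'(L)=0\}$. For positive $n\in\cH$, formulas \eqref{ss}--\eqref{wall} define $P,\zeta\in\R$ and $WF\in L^2$ as smooth functions of $(s,n)$. The evolution problem is then $n_s=-nF$, $N_s=\zeta$.

\begin{proposition}[Cauchy problem]\label{prop:cauchy}
\begin{enumerate}[(i)]
\item Any positive datum in $\cH$ at $s=s_0$ generates a unique maximal positive solution $n\in C([s_0,s_+);\cH)\cap C^\infty((s_0,s_+);\cH)$. If $s_+<\infty$, then $\|n\|_{H^2}+\|m\|_\infty$ is unbounded.
\item If data converge strongly (resp.\ weakly) in $\cH$ to this datum, the corresponding solutions converge to $n$ strongly in $\cH$, locally uniformly on $[s_0,s_+)$ (resp.\ on $(s_0,s_+)$).
\item The map $n\mapsto(WF,P)$ is a diffeomorphism from a neighbourhood of $1$ in $\cH$ onto a neighbourhood of $0$ in $L^2\times\R$.
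\end{enumerate}
\end{proposition}

For $s>s_0$, equation \eqref{ss} shows that $n$ is smooth for $\xi>0$ and that $\omega'$ is continuous up to $\xi=0$. Setting $z=(t/r)\int_0^\xi n$, we thus obtain a classical solution of \eqref{film}. Its wall shear is positive, since $\omega(0)=\alpha m(0)^2$.

\subsection{An indefinite energy}

We measure the distance to Watson's profile by the rate of change $F$. Set
\[
E=\int W^2mF^2,\qquad Z=\frac{\zeta}{\sqrt\eps},\qquad Q=\frac{E}{\eps^2}-Z^2 ,
\]
so that
\begin{equation}\label{PZ}
P=\tfrac23\eps N+\eps^{3/2}Z .
\end{equation}

\begin{proposition}\label{prop:energy}
There is a universal $\eta>0$ such that the following holds. Let $n$ be a solution on an interval $I$ on which $\|n-1\|_{H^2}\le\eta$ and $\eps\le\eta$. Assume either that $I=[s_0,s']$ with $E(s_0)=0$ and $|Z(s_0)|\le1$, or that $I=(-\infty,s']$ and $Q$ is bounded. Then $Q\le C$ on $I$, and
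\begin{gather}
Q_s\le c\,\eps^{-3}Q\quad\text{at interior points of $I$ where } Q\le-\tfrac12,\label{cone}\\
|Z|+\eps^{-1}\|n-1\|_{H^2}\le C(1+Q_-)^{1/2}.\label{trap}
\end{gather}
\end{proposition}

Hence a solution can leave the neighbourhood of Watson's profile only when $Q$ becomes negative. It then does so on one of two sides, according to the sign of $Z$.

\subsection{Shooting argument}

\begin{proposition}\label{prop:shoot}
There is $s_1\in\R$ such that for every $s_e\le s_1$ there exists an attached solution on a maximal interval $(-\infty,s_+)$, $s_+>s_e$, with $Q(s_e)=-1$, $Z(s_e)\ge1$, and
\begin{equation}\label{before}
-1\le Q\le C,\qquad |Z|\le C,\qquad \|n-1\|_{H^2}\le C\eps,\qquad P>0\qquad\text{for } s\le s_e .
\end{equation}
\end{proposition}

\begin{proof}
We take $s_1$ very negative, $s_0<s_e$, and $\eps_0=\eps(s_0)$. By Proposition \ref{prop:cauchy}(iii), there is a continuous curve of data at $s_0$ with $F=0$ and $P=\sigma$, for $0\le\sigma\le2L\eps_0$. They satisfy $\omega=\int_\xi^L(W^2m-\sigma n)\ge0$, so the proof of Lemma \ref{lem:mono} shows that the solutions are attached. By \eqref{PZ}, $Z(s_0)<-1$ for $\sigma=0$ and $Z(s_0)>1$ for $\sigma=2L\eps_0$. We choose an interval $[\sigma_-,\sigma_+]$ on which $|Z(s_0)|\le1$, with $Z(s_0)=\pm1$ at $\sigma_\pm$.

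For these data, \eqref{trap} and a continuity argument show that the solution exists and satisfies the assumptions of Proposition \ref{prop:energy} as long as $s\le s_1+1$ and $Q\ge-2$. Let $S(\sigma)$ be the first $s\in[s_0,s_1]$ at which $Q=-1$, and $S(\sigma)=s_1$ if there is none. By \eqref{cone} and Proposition \ref{prop:cauchy}(ii), $S$ is continuous. Moreover $S(\sigma_\pm)=s_0$.

Let $\sigma'$ be the infimum of those $\sigma\ge\sigma_-$ for which $S<s_1$ on $[\sigma,\sigma_+]$. For $\sigma\in[\sigma',\sigma_+]$ we have $Q(S)=-1$, hence $|Z(S)|\ge1$, hence $Z(S)\ge1$ by continuity. Therefore $\sigma'\ne\sigma_-$, and so $S(\sigma')=s_1$. It follows that some $\sigma\in[\sigma',\sigma_+]$ has $S(\sigma)=s_e$. The corresponding solution satisfies \eqref{before} on $[s_0,s_e]$; indeed $P\ge c\eps$ there by \eqref{PZ}.

We now let $s_0\to-\infty$ along a sequence for which these solutions converge weakly in $\cH$ at each of the points $s_e-j$, $j\ge1$. By Proposition \ref{prop:cauchy}(ii), the solution issued from the limit at $s_e-j$ is their strong limit at later times $s\le s_e$ of its lifespan. It inherits the bounds, and thus extends beyond $s_e$. These limits agree for different $j$ and define the required solution.
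\end{proof}

\subsection{Breakdown and conclusion}

\begin{proposition}\label{prop:break}
If $\beta:=\eps(s_e)$ is small enough, the solution of Proposition \ref{prop:shoot} satisfies
\[
s_+\le s_e+2\beta^{8/3},\qquad P>0\ \text{ on }(-\infty,s_+),\qquad \limsup_{s\to s_+}\frac{P(s)}{\omega(s,0)}=+\infty .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $s_e=\log(\rho^3/3)$, so that $\beta=\rho^8/27$. By \eqref{before}, the solution is a source flow, and $h=r^2N/3$ has the announced expansion. Proposition \ref{prop:break} gives $h_r>0$, property \eqref{break}, and $R/\rho=e^{(s_+-s_e)/3}\le1+\rho^{21}$. By \eqref{cone}, $s_e$ is the first point at which $Q=-1$. Hence distinct values of $\rho$ give distinct flows.
\end{proof}

\subsection{Plan of the remaining sections}

Section \ref{sec:barriers} contains the proofs of Proposition \ref{prop:rise} and Theorem \ref{thm1}, and is independent of the rest. Propositions \ref{prop:energy} and \ref{prop:break} are proved in Sections \ref{sec:energy} and \ref{sec:break}. The Cauchy problem is treated in the Appendix.

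\subsubsection*{Notation}
The letters $c,C$ denote positive constants, universal unless stated otherwise, and $X\lesssim X'$ means $X\le CX'$. We write $X_\pm=\max(\pm X,0)$. Unlabelled integrals are over $(0,L)$ with respect to $\xi$. We write $\|\cdot\|_p$ for the norm of $L^p(0,L)$, and $\|\cdot\|=\|\cdot\|_2$.

\section{Barriers and the upper bound on the radius}\label{sec:barriers}

All solutions in this section are attached. Each comparison below is obtained in the usual way, by examining a first point where the desired inequality fails by a small fixed amount.

\subsection{Two comparison lemmas}

The first lemma says that a slow layer cannot sustain a large pressure rise.

\begin{lemma}\label{lem:slow}
Let $0<\psi_0\le1$, and assume that $u(t,\psi_0)<v$ for all $t\in[t_1,t_2]$. Then
\[
h(t_2)-h(t_1)<\frac{v^2}2+\frac{v^3(t_2-t_1)}{\psi_0^2}.
\]
\end{lemma}

\begin{proof}
Set $b(t)=h(t_1)+v^2/2+v^3(t-t_1)/\psi_0^2$ and $\overline B=b(t)+v^2\psi^2/(2\psi_0^2)$. Suppose that $h=b$ for the first time at $t'\le t_2$. On $[t_1,t']\times[0,\psi_0]$ we have $u<v$. Hence $\overline B_t>u\overline B_{\psi\psi}$, and $B\le\overline B$ on the parabolic boundary. Therefore $B(t',\cdot)\le\overline B(t',\cdot)$, with equality at $\psi=0$. This gives $B_\psi(t',0)\le0$, a contradiction.
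\end{proof}

The second says that a fast streamline keeps its neighbours fast for a while.

\begin{lemma}\label{lem:fast}
Let $0<\psi_0\le1/3$, $u(t_1,\psi_0)\ge v$ and $t_2-t_1\le\psi_0^2/(8v)$. Set $\underline h(t)=\min_{[t_1,t]}h$, and assume that $h-\underline h\le v^2/8$ on $[t_1,t_2]$. Then $u(t,2\psi_0)\ge v/2$ on $[t_1,t_2]$.
\end{lemma}

\begin{proof}
On $[t_1,t_2]\times[\psi_0,3\psi_0]$ consider
\[
\underline B=\underline h(t)+\frac{v^2}2\Big(1-\frac{(\psi-2\psi_0)^2}{\psi_0^2}\Big)-\frac{2v^3(t-t_1)}{\psi_0^2}.
\]
We have $B\ge\underline B$ on the parabolic boundary. At a first point where $B-\underline B$ takes a given negative value, $u\le v$ and $B_{\psi\psi}\ge-v^2/\psi_0^2$, so that $B_t\ge-v^3/\psi_0^2$. But $B_t\le-2v^3/\psi_0^2$ there, since $\underline h$ is non-increasing. Thus $B\ge\underline B$. At $\psi=2\psi_0$ this gives $u^2/2\ge v^2(\frac12-\frac18-\frac14)$.
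\end{proof}

\subsection{Proof of Proposition \ref{prop:rise}}

Assume first that $72v\ell\le1$, and set
\[
v_j=16^{-j}v,\qquad \ell_j=32^{-j}\ell,\qquad \psi_j=\sqrt{8v_j\ell_j}\le\tfrac13 .
\]
Starting from $I_0=[t_1,t_2]$, we construct nested compact intervals $I_j$ such that $|I_j|\le\ell_j$, the increment of $h$ between the endpoints of $I_j$ is at least $v_j^2$, and
\begin{equation}\label{nested}
u(t,2\psi_j)\ge v_j/2\qquad\text{for } t\in I_{j+1}.
\end{equation}

Let $I_j=[a,b]$, and let $b'$ be the first time in $I_j$ at which $h=h(a)+\frac58v_j^2$. By Lemma \ref{lem:slow}, there is $a'\in[a,b']$ with $u(a',\psi_j)\ge v_j$. Since $h(b)-h(a')\ge\frac38v_j^2$, there is a first time $b''\in(a',b)$ at which $h(b'')-\min_{[a',b'']}h=v_j^2/8$. By Lemma \ref{lem:fast}, the inequality \eqref{nested} holds on $[a',b'']$. This interval contains $32$ non-overlapping intervals across each of which $h$ increases by $v_j^2/256=v_{j+1}^2$. We let $I_{j+1}$ be the shortest of them.

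At the point $t$ common to all the $I_j$, the monotonicity of $u$ and \eqref{nested} give
\[
\int_{\{u<v/2\}}\frac{d\psi}u\le\int_0^{2\psi_0}\frac{d\psi}u\le\sum_{j\ge0}\frac{4\psi_j}{v_{j+1}}=64\sqrt{8\ell/v}\ \sum_{j\ge0}2^{-j/2}.
\]
If $72v\ell>1$, we apply this with $v$ replaced by $1/(72\ell)$ and obtain $H(t)\le C\ell$. \qed

\subsection{Proof of Theorem \ref{thm1}}

The solution is attached by Lemma \ref{lem:mono}. Assumption (H2) reads $r_0\le1$ and $u_0^2\ge\psi/r_0^2$. In particular $h(r_0)\le2$.

\medskip\noindent\emph{First step: a lower bound on $B$.}
Let $\Lambda=(2r_0+2(t-t_0))^{-1}$ and $\underline B=\frac12\Lambda^2\sin(\pi\psi/2)$. We have $B\ge\underline B$ for $t=t_0$ and for $\psi=0$, and both functions satisfy the Neumann condition at $\psi=1$. Wherever $B\le\underline B$ we have $u\le\Lambda$, and so
\[
u\underline B_{\psi\psi}\ge-\tfrac{\pi^2}4\Lambda\underline B>-4\Lambda\underline B=\underline B_t .
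\]
Hence $B\ge\underline B$. Since $\Lambda^{-1}\le5r$ for $r\le2$, we get
\begin{equation}\label{lowerB}
u^2\ge\frac{\psi}{25r^2}-2h\qquad\text{for } r\le2 .
\end{equation}

\noindent\emph{Second step: the depth is bounded for $r\le2$.}
Let $M\ge2$, and suppose that $h$ reaches $2M$ at a radius $r\le2$. Then $h$ increases by $M$ across an interval on which $M\le h\le2M$. Cut this interval at the radii $2^{-j}$, $j\ge0$. For some $a=2^{-j}$, the increment of $h$ across the piece contained in $[a,2a]$ is at least $v^2:=Ma/2$.

We apply Proposition \ref{prop:rise} on this piece, with $\ell=3a^3$. Note that $\ell+\sqrt{\ell/v}\lesssim a$. By \eqref{lowerB}, $u^2\ge\psi/(200a^2)$ when $\psi\ge800Ma^2$. At the time given by the proposition, we thus have
\[
Ma\le rh=H\le Ca+\frac{1600Ma^2}{v}+\int_0^1\frac{\sqrt{200}\,a}{\sqrt\psi}\,d\psi\le C\sqrt M\,a .
\]
This is impossible if $M$ is a large universal constant, which we now fix. Thus $h\le2M$ for $r\le2$, and we may assume that $R>2$.

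\medskip\noindent\emph{Third step: the speed of the inflow is forgotten.}
Let $\lambda=8/(t-t_0)$ and $\overline B=2M+\frac12\lambda^2(1+\psi-\psi^2/4)$. For $r\le2$ we have $\overline B>B$ near $t=t_0$ and at $\psi=0$, while $\overline B_\psi>0$ at $\psi=1$. Wherever $B\ge\overline B$ we have $u\ge\lambda$, and so
\[
u\overline B_{\psi\psi}\le-\tfrac14\lambda^3<-\tfrac7{32}\lambda^3\le\overline B_t .
\]
Hence $B\le\overline B$. At $r=2$ we have $t-t_0\ge7/3$, and therefore $B\le2M+11$.

\medskip\noindent\emph{Fourth step: dissipation.}
Let $e=\int_0^1B\,d\psi\ge h$. By \eqref{vM} and the Cauchy--Schwarz inequality,
\[
e_t=-\int_0^1uu_\psi^2\,d\psi\le-\frac{u(t,1)^2}H\le-\frac1{H^3}.
\]
Thus $e_r\le-1/(rh^3)\le-1/(re^3)$. It follows that $h\le2M+11$ for $r\ge2$, and that $4\log(R/2)\le(2M+11)^4$. \qed

\section{Energy estimates: proof of Proposition \ref{prop:energy}}\label{sec:energy}

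\subsection{Weighted inequalities and the energy identity}

For $0<\delta\le1$ and $f\in H^1(0,L)$,
\begin{equation}\label{weights}
\|f\|_1^2+\delta\|f\|^2\lesssim\delta^2\int Wf'^2+\delta^{-1}\|Wf\|^2,\qquad \|Wf\|_\infty^2\lesssim\int Wf'^2+\|Wf\|^2 .
\end{equation}
On $(0,\delta)$, the first estimate follows by scaling from the Hardy inequality $\int_0^1f^2\lesssim\int_0^1\xi^2(f'^2+f^2)$. On $(\delta,L)$ it follows from the Cauchy--Schwarz inequality. The second estimate follows from the first by bounding $\|(Wf)'\|$.

\begin{lemma}\label{lem:id}
In the interior of its lifespan, every solution satisfies $\zeta=-\int nF$ and
\begin{equation}\label{id}
(E-\eps\zeta^2)_s+2\int Wm^2F'^2+2\omega(0)F(0)^2=\int W^2mF^3+4P\int nF^2+4\eps\zeta^2+\frac{32}9\eps N\zeta .
\end{equation}
\end{lemma}

\begin{proof}
The first formula is $N_s=\int n_s$. Differentiating \eqref{ss} in $s$ gives
\[
W^2m(F_s+F^2-F)=(Wm^2F'+2\omega F)'+n(PF-P_s).
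\]
We multiply by $F$ and integrate. Since $F'(L)=\omega(L)=0$,
\[
\frac12E_s+\frac12\int W^2mF^3-E=-\int Wm^2F'^2-\omega(0)F(0)^2+\int(\omega'+Pn)F^2+P_s\zeta .
\]
By \eqref{ss}, $\int\omega'F^2=\int W^2mF^3-E+P\int nF^2$. Finally, $P=\eps(\zeta+\frac23N)$ yields
\[
2P_s\zeta=(\eps\zeta^2)_s+4\eps\zeta^2+\tfrac{32}9\eps N\zeta .\qedhere
\]
\end{proof}

\subsection{Monotonicity of \texorpdfstring{$Q$}{Q}}

We now work under the assumptions of Proposition \ref{prop:energy}. By Proposition \ref{prop:cauchy}(iii), for small $\eta$,
\begin{equation}\label{equiv}
c\|n-1\|_{H^2}\le\sqrt E+|P|\le C\|n-1\|_{H^2}.
\end{equation}
Set $D=\int WF'^2+E$. By \eqref{weights}, we have $\zeta^2+\|F\|^2\lesssim D$ and
\[
\int W^2m|F|^3\lesssim\|WF\|_\infty\|WF\|\,\|F\|\lesssim\sqrt E\,D .
\]
Since $\eps^2Q_s=(E-\eps\zeta^2)_s-\frac{16}3(E-\eps\zeta^2)$, identity \eqref{id} gives $\eps^2Q_s\le-\frac32D+C\eta D+C\eps\sqrt D$. Hence
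\begin{equation}\label{Qs}
Q_s\le C-D/\eps^2 .
\end{equation}
In particular $Q_s\le C-Q$, so that $Q\le C$ in both cases of the proposition.

Next we apply \eqref{weights} with $\delta=K\eps$. This gives $Z^2\lesssim K^2\eps D+K^{-1}(Q+Z^2)$. Taking for $K$ a large universal constant, we obtain
\begin{equation}\label{ZD}
Z^2\lesssim\eps D+Q_+ .
\end{equation}
If $Q\le-1/2$, then $|Q|\le Z^2\lesssim\eps D$, and \eqref{cone} follows from \eqref{Qs}.

\subsection{Pointwise bound on \texorpdfstring{$Z$}{Z}}

A bound on $Q$ does not prevent $E/\eps^2$ and $Z^2$ from being large together. We exclude this by showing that $Z$ varies little on intervals much shorter than $\eps^3$.

Fix $s\in I$ and a small $\theta>0$. In this paragraph $\eps$ stands for $\eps(s)$. Set
\[
\delta=\theta\eps,\qquad J=I\cap[s-\delta^3,s],\qquad K=(1+Q_-(s))^{1/2},\qquad \Sigma=\sup_J|Z| .
\]
The relative variation of $\eps(\cdot)$ on $J$ is $O(\delta^3)$. From \eqref{Qs} and $Q\le C$ we get $\int_JD\lesssim\eps^2K^2$ and $\sup_JE\lesssim\eps^2(K+\Sigma)^2$. Therefore, by \eqref{weights},
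\begin{equation}\label{FL1}
\int_J\|F\|_1\,ds\lesssim\delta^{5/2}\eps(K+\Sigma).
\end{equation}

Let $\chi\in C_c^\infty(0,1)$ be non-negative with integral $1$, and let $\chi_\delta=\delta^{-1}\chi(\cdot/\delta)$. We test \eqref{ss} against $\chi_\delta$ and use $\omega=(W^2m^2)'/(2W)$:
\[
P\int\chi_\delta n=\frac12\int\Big(\frac{\chi_\delta'}W\Big)'W^2m^2+\int\chi_\delta W^2m(1-F).
\]
The derivatives in $s$ of the first two integrals are $O(\delta^{-2}\|F\|_1)$. The third integral is $O(\delta^2+\sqrt{\delta E})$. Hence $\osc_JP\lesssim\delta^{1/2}\eps(K+\Sigma)$. By \eqref{PZ} we have $Z=\eps^{-3/2}P-\frac23\eps^{-1/2}N$, and $\osc_JN$ is controlled by \eqref{FL1}. We conclude that
\[
\osc_JZ\lesssim\theta^{1/2}(K+\Sigma).
\]
If $J$ contains the initial point $s_0$, then $\inf_J|Z|\le1$. Otherwise $|J|=\delta^3$, and averaging \eqref{ZD} over $J$ gives $\inf_JZ^2\lesssim\theta^{-3}K^2$. Choosing $\theta$ small and universal, we obtain $\Sigma\lesssim K$ in both cases. Then $\sqrt E+|P|\lesssim\eps K$, and \eqref{trap} follows from \eqref{equiv}. \qed

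\section{Breakdown of the film: proof of Proposition \ref{prop:break}}\label{sec:break}

Let $n$ be the solution of Proposition \ref{prop:shoot}, with $\beta=\eps(s_e)$ small. We compare it with the solution $\bar n$ given by the same proposition for the exit point $s_1$. Quantities related to $\bar n$ carry a bar, and they satisfy \eqref{before} for $s\le s_1$. We set
\[
\mu=\frac m{\bar m},\qquad Y=N-\bar N,\qquad \cE=\frac12\int W^2\bar m(\mu-1)^2 .
\]
In the next three lemmas we assume that $s'<\min(s_+,s_e+1)$ and that
\begin{equation}\label{standing}
P>0\quad\text{and}\quad N\le2L\qquad\text{on }(-\infty,s').
\end{equation}
No smallness of $n-1$ is required.

\subsection{One-sided bounds}

By the strong maximum principle, $B_\psi>0$ for $\psi<1$. We may thus define
\[
k=\frac{B_t}{B_\psi}=\frac{\omega'}{tV'} .
\]
Differentiating \eqref{vM}, and using $uu_t=B_t-h_t$ and $uu_\psi=B_\psi$, we find
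\begin{equation}\label{k}
k_t=uk_{\psi\psi}+2kk_\psi-\frac{h_t}{u^2}\,k,\qquad k_{|\psi=0}=\frac{P}{t\,\omega(0)} .
\end{equation}

\begin{lemma}\label{lem:convex}
For $s\le s'$ we have $m\le1$, and $\omega'\ge-C\psi V'$ where $\psi\le1/4$. If $m(s,0)\ge\theta>0$, then $\|n(s)\|_\infty\le C(\theta)$.
\end{lemma}

\begin{proof}
By continuity it suffices to consider $s<s'$. Recall that $m\to1$ as $s\to-\infty$. Suppose that $m$ takes a given value larger than $1$ for the first time. By \eqref{wall}, $m'(0)>0$, so this happens at some $\xi>0$, where $m'=0$ and $m''\le0$. Then $m_s\le m-m^2<0$ by \eqref{ss}--\eqref{wall}, which is absurd. Hence $m\le1$.

Fix $T<e^{s'}$, and let $U\le C/T$ bound $u$ on $[T/2,T]$. For $\psi<1/2$ consider
\[
\underline k=-\gamma(t)\tan(\pi\psi),\qquad \gamma=2\pi U+\frac1{t-T/2}.
\]
Since $-\gamma_t\le\gamma^2$ and $2\pi u\le\gamma$, we have for $\psi>0$
\[
\underline k_t-u\underline k_{\psi\psi}-2\underline k\,\underline k_\psi=\tan(\pi\psi)\Big(-\gamma_t+\frac{2\pi^2u\gamma-2\pi\gamma^2}{\cos^2(\pi\psi)}\Big)<0 .
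\]
Moreover $k>\underline k$ at $\psi=0$, near $\psi=1/2$ and near $t=T/2$. The term $-h_tk/u^2$ in \eqref{k} is positive where $k<0$. Hence $k>\underline k$, which at $t=T$ gives the second claim.

Integrating it, we get $\omega\ge\omega(0)-C\psi$ for $\psi\le1/4$. If $m(0)\ge\theta$, then $V^2=2\int_0^\psi\omega\,d\psi\ge\alpha\theta^2\psi$ for $\psi\le c\theta^2$. The last claim follows, since $V$ is non-decreasing.
\end{proof}

\subsection{Relative entropy}

\begin{lemma}\label{lem:entropy}
For $s\le s'$,
\begin{equation}\label{entropy}
\cE(s)+\int_{s-1}^s\min\Big(1,\frac{Y^2}{\eps^2}\Big)\,ds\lesssim\eps(s)Y(s)^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\cE_s=\int W^2\big((\mu-1)m_s-\frac12(\mu^2-1)\bar m_s\big)$. We insert $W^2m_s=W^2m+\omega'-Pn$ and the same equation for $\bar m$. The terms $W^2m$ and $W^2\bar m$ contribute $\cE$.

Let $\Gamma(\mu)=(\mu-1)^2(2\mu+1)$. Since $\omega=\bar\omega\mu^2+W\bar m^2\mu\mu'$, two integrations by parts show that the viscous terms contribute
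\[
\mathcal V:=-\int W\bar m^2\mu\mu'^2-\frac13\bar\omega(0)\Gamma(\mu(0))+\frac16\int\bar\omega'\,\Gamma(\mu).
\]
Since $\mu n=\bar n$, the pressure terms contribute
\[
PY+\frac{\bar P}2\int\bar n(\mu^2-1)=(P-\bar P)Y+\mathcal P,\qquad \mathcal P:=\frac{\bar P}2\int n(\mu-1)^2(\mu+2).
\]
By \eqref{ss}, $(P-\bar P)Y=\frac12(\eps Y^2)_s-\frac23\eps Y^2$. Thus $\mathcal K=\eps^{-1/2}(\cE-\frac12\eps Y^2)$ satisfies
\begin{equation}\label{Ks}
\sqrt\eps\,\mathcal K_s=-\tfrac13\cE+\mathcal V+\mathcal P .
\end{equation}

Set $f=\mu^{3/2}-1$ and $\cD=\int Wf'^2+f(0)^2+\|Wf\|^2$. By Lemma \ref{lem:convex}, $\mu\le2$, so $|f|$ is comparable to $|\mu-1|$. We have $\bar\omega'\le W^2\bar m\bar F+\bar P\bar n$ and $\|W\bar F\|+|\bar P|\lesssim\eps$. Hence \eqref{weights} gives $\int\bar\omega'\Gamma(\mu)\le C\eps\cD$. We now distinguish two cases.
\begin{itemize}
\item If $\mu(0)\ge1/2$, then $n\le C$ by Lemma \ref{lem:convex}, and $\mathcal P\lesssim\eps\|f\|^2\lesssim\eps\cD$.
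\item If $\mu(0)<1/2$, then $\cD\ge c$, and $\mathcal P\lesssim\eps N\lesssim\eps\cD$.
\end{itemize}
In both cases \eqref{Ks} yields $\sqrt\eps\,\mathcal K_s\le-c\cD$. By \eqref{before}, $\mathcal K\to0$ as $s\to-\infty$. Therefore
\[
\cE(s)+\int_{s-1}^s\cD\lesssim\eps(s)Y(s)^2 .
\]
It remains to show that $\cD\gtrsim Y^2/\eps^2$ in the first case. There, \eqref{weights} with $\delta=K\eps$ gives
\[
Y^2\lesssim\|f\|_1^2\lesssim K^2\eps^2\cD+\frac{\cE}{K\eps}\lesssim K^2\eps^2\cD+\frac{Y^2}K ,
\]
and we take $K$ large.
\end{proof}

\subsection{The pressure gradient cannot return to zero}

\begin{lemma}\label{lem:noreturn}
If $P(s')=0$, then $|Y(s')|\le C\eps(s')^3$.
\end{lemma}

\begin{proof}
We work at $s=s'$. By \eqref{ss},
\[
\int_0^1\frac{\omega_\psi}{V^2}\,d\psi=\int n(F-1)=-\zeta-N=-\frac N3<0 .
\]
Since $V^2=2\int_0^\psi\omega\,d\psi$ is bounded, there is $\psi_1\in[1/8,1/4]$ with $\omega(\psi_1)\le C$. Also $V(\psi_1)\ge\psi_1/N\ge c$. Integrating by parts on $(\psi_1,1)$, and using $\omega V_\psi\ge0$, we get
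\[
\int_0^{\psi_1}\frac{\omega_\psi}{V^2}\,d\psi\le-\int_{\psi_1}^1\frac{\omega_\psi}{V^2}\,d\psi\le\frac{\omega(\psi_1)}{V(\psi_1)^2}\le C .
\]
On the other hand, Lemma \ref{lem:convex} gives
\[
\int_0^{\psi_1}\frac{(\omega_\psi)_-}{V^2}\,d\psi\le C\int_0^{\psi_1}\frac{\psi V_\psi}{V^2}\,d\psi\le C\int_0^{\psi_1}\frac{d\psi}V\le CN .
\]
Thus $\int_0^{\psi_1}|\omega_\psi|V^{-2}d\psi\le C$, and so $|\omega-\omega(0)|\le CV^2\le C\psi$ for $\psi\le\psi_1$.

It follows that $V^2=2\omega(0)\psi+O(\psi^2)$. Likewise $W^2=2\alpha\psi+O(\psi^2)$, and $\bar m'=O(\eps)$. Hence $\mu^2=\mu(0)^2+O(\xi^2+\eps\xi)$. For $\eps\le\delta\le1$ we deduce that
\[
\sup_{[0,\delta]}|\mu-1|\lesssim\delta^2+\delta^{-3/2}\sqrt\cE,\qquad \|\mu-1\|_1\lesssim\delta^3+\delta^{-1/2}\sqrt\cE .
\]
By \eqref{entropy}, $\cE\lesssim\eps Y^2\lesssim\eps$. Taking for $\delta$ a small constant, we see that $\mu(0)\ge1/2$, and hence $n\le C$. Taking $\delta=K\eps$, we obtain $|Y|\lesssim\|\mu-1\|_1\lesssim K^3\eps^3+K^{-1/2}|Y|$. We conclude by choosing $K$ large.
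\end{proof}

\subsection{End of the proof}

All times below lie in $[s_e-1,s_e+1]$, where $\eps$ is comparable to $\beta$. We set
\[
\ell=\beta^{8/3},\qquad y=\beta^{6/7}.
\]

\noindent\emph{First step: exit from the neighbourhood of Watson's profile.}
For $s\ge s_e$, as long as $\|n-1\|_{H^2}\le\eta$, inequality \eqref{cone} gives
\[
Z^2\ge-Q\ge\exp\big(c\beta^{-3}(s-s_e)\big).
\]
Thus $Z$ stays positive, and so does $P$. On the other hand $Z\lesssim\beta^{-3/2}$ by \eqref{PZ} and \eqref{equiv}. In view of Proposition \ref{prop:cauchy}(i), the norm $\|n-1\|_{H^2}$ therefore reaches $\eta$ at a first time $s_2<s_+$, and $s_2-s_e\lesssim\beta^3|\log\beta|$. Since $|\zeta|\lesssim\beta^{-1}$ on $[s_e,s_2]$, we have $|Y(s_2)|\lesssim\beta$.

At $s_2$, estimate \eqref{trap} gives $Z\ge|Q|^{1/2}\gtrsim\beta^{-1}$. Hence $P\gtrsim\beta^{1/2}$, and so $|(n-\bar n)'(0)|\gtrsim\beta^{1/2}$. The interpolation inequality \eqref{interp2} below yields $\|W(n-\bar n)\|\gtrsim\beta^3$, that is, $\cE\gtrsim\beta^6$. By \eqref{entropy}, $|Y(s_2)|\gtrsim\beta^{5/2}$.

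Under \eqref{standing} we have
\begin{equation}\label{Ys}
Y_s=P/\eps-\tfrac23N-\bar\zeta\ge-C .
\end{equation}
Note that $\ell\ll\beta^{5/2}$. If $Y(s_2)$ were negative, we would therefore have $Y\le Y(s_2)/2$ on $[s_2-\ell,s_2]$. Then \eqref{entropy} would give $\ell\lesssim\beta^3$, which is false. We have proved that
\[
c\beta^{5/2}\le Y(s_2)\le C\beta\ll y .
\]

\noindent\emph{Second step: the solution ends before $s_2+\ell$.}
Let $s_3\le\min(s_+,s_2+\ell)$ be maximal such that $P>0$ and $Y<2y$ on $[s_2,s_3)$. We claim that $s_3=s_+$. Assume the contrary. Then \eqref{standing} holds with $s'=s_3$, and $Y\ge c\beta^{5/2}$ on $[s_2,s_3]$ by \eqref{Ys}. By Lemma \ref{lem:noreturn}, $P(s_3)>0$. Two possibilities remain.

Suppose that $s_3=s_2+\ell$. Let $\mathcal I(s)=\int_{s_2}^s\min(1,Y^2/\beta^2)$. By \eqref{entropy}, $Y^2\gtrsim\mathcal I/\beta$, so that
\[
\mathcal I_s\gtrsim\min\big(1,\ \beta^3+\beta^{-3}\mathcal I\big).
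\]
Thus $\mathcal I$ reaches $\beta^3$ within a time $O(\beta^3|\log\beta|)\ll\ell$, and $\mathcal I(s_3)\gtrsim\ell$. This gives $Y(s_3)\gtrsim\beta^{5/6}\gg y$, a contradiction.

Suppose that $Y(s_3)=2y$. Then $Y$ increases from $y$ to $2y$ across an interval of length at most $\ell$ on which $y\le Y\le2y$. Across this interval $N$ increases by at least $y/2$. Since $\eps/t^2$ is increasing, $h$ increases by at least $c\beta y\,e^{-2s_e}$, while $t$ increases by at most $C\ell e^{s_e}$. By Proposition \ref{prop:rise}, at some time in the interval the set $A=\{V<c\sqrt{\beta y}\}$ satisfies
\[
\int_An\lesssim\ell+\ell^{1/2}(\beta y)^{-1/4}\lesssim\beta^{73/84}.
\]
At this time $\cE\lesssim\beta y^2$. Splitting the integrals at $\xi=\cE^{1/3}$, we find $\|\mu-1\|_1\lesssim\cE^{1/3}$ and $\int_{\{\mu<1/2\}}W\lesssim\cE^{2/3}$. Since $n=W/V$,
\[
\int_{\{\mu\ge1/2\}}|n-\bar n|\lesssim\cE^{1/3}\lesssim\beta^{76/84},\qquad
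\int_{\{\mu<1/2\}\setminus A}n\lesssim\frac{\cE^{2/3}}{\sqrt{\beta y}}\lesssim\beta^{74/84}.
\]
Adding the three bounds gives $Y\lesssim\beta^{73/84}$. This contradicts $Y\ge y=\beta^{72/84}$.

Hence $s_3=s_+$. Therefore $s_+\le s_2+\ell\le s_e+2\beta^{8/3}$, and \eqref{standing} holds for every $s'<s_+$.

\medskip\noindent\emph{Third step: nature of the breakdown.}
Assume that $P/\omega(0)$ is bounded on $[s_e,s_+)$. Constants may now depend on the solution. By Hopf's lemma $B_{\psi\psi}<0$ at $\psi=1$, so $k\to-\infty$ as $\psi\to1$, locally uniformly in $t$. The maximum principle applied to \eqref{k} then gives $k\le C$, that is, $\omega'\le CV'$.

Consequently $\omega\le\omega(0)+CV$, and $V'=n\omega\le n(\omega(0)+CV)$. Gronwall's lemma gives
\[
1/N\le V(L)\le N\omega(0)e^{CN}.
\]
Thus $\omega(0)\ge c$, and $1\le n\le C$ by Lemma \ref{lem:convex}. The quantities $\omega$, $P$ and $\zeta$ are bounded, and $\omega'\le C$. By \eqref{ss}, $W^2mF\le C$. The right-hand side of \eqref{id} is therefore at most $C\|F\|^2+C$. Using \eqref{weights} with a small $\delta$, we get $(E-\eps\zeta^2)_s\le C(E+1)$. Hence $E$ is bounded.

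Integrating \eqref{ss} now gives $\omega=\omega(0)+O(\xi)$. Then
\[
m^2=\frac2{W^2}\int_0^\xi W\omega=m(0)^2+O(\xi),\qquad Wmm'=\omega-W'm^2=O(\xi).
\]
So $n$ is bounded in $C^1$. Since $\|Wn_s\|\le C\sqrt E$, formulas \eqref{quasi} and \eqref{elliptic} below show that $n$ is bounded in $H^2$. This contradicts Proposition \ref{prop:cauchy}(i). \qed

\appendix
\section{Proof of Proposition \ref{prop:cauchy}}

\subsection*{Functional setting}

Set $\cL\phi=W^{-2}\big(W\phi''+3W'\phi'-3\alpha\phi'(0)\big)$. Equations \eqref{ss}--\eqref{wall} are equivalent to
\begin{equation}\label{quasi}
n_s=\frac1n\cL n+G(n),\qquad N_s=-\frac{3\alpha}{\eps\,n(0)^4}\,n'(0)-\frac23N,
\end{equation}
where
\[
G(n)=1-n-\frac{3n'^2}{Wn^2}+\frac{3\alpha n'(0)}{W^2}\Big(\frac1n-\frac{n^3}{n(0)^4}\Big).
\]
The last bracket vanishes at $\xi=0$. Hence $n\mapsto WG(n)$ is smooth from the positive functions of $C^1([0,L])$ into $L^\infty$. We use the spaces
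\[
X_0=L^2(W^2d\xi)\times\R,\qquad X_*=\Big\{\Big(\phi,\int\phi\Big):\phi\in C^1\Big\},\qquad X_1=\Big\{\Big(\phi,\int\phi\Big):\phi\in\cH\Big\}.
\]
The embedding $X_1\subset X_0$ is compact. It is dense, because $\phi\mapsto\int\phi$ is unbounded on $L^2(W^2d\xi)$. By scaling on intervals of length $\delta\le1$,
\begin{equation}\label{interp}
\|\phi\|_\infty+\delta\|\phi'\|_\infty\lesssim\delta^{3/2}\|\phi''\|+\delta^{-3/2}\|W\phi\| .
\end{equation}
Optimizing in $\delta$ gives
\begin{equation}\label{interp2}
\|\phi\|_{C^1}\lesssim\|W\phi\|^{1/6}\|\phi\|_{H^2}^{5/6}.
\end{equation}

We rely on the following standard result. Let $X_1\subset X_0$ be Hilbert spaces with dense compact embedding, and let $X_*$ be an intermediate Banach space with $\|\cdot\|_{X_*}\le C\|\cdot\|_{X_0}^{1/6}\|\cdot\|_{X_1}^{5/6}$. Let $O\subset X_*$ be open, and let $(\mathcal A,\mathcal G):\R\times O\to\mathcal B(X_1,X_0)\times X_0$ be smooth. Assume that each $\mathcal A(s,U)$, with domain $X_1$, generates an analytic semigroup on $X_0$. Then:
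\begin{itemize}
\item for data in $O\cap X_1$, the equation $U_s=\mathcal A(s,U)U+\mathcal G(s,U)$ has a unique maximal solution in $C([s_0,s_+);X_1)\cap C^\infty((s_0,s_+);X_1)$;
\item if $s_+<\infty$, the solution cannot stay both bounded in $X_1$ and away from $\partial O$;
\item strong (resp.\ weak) convergence of the data in $X_1$ implies convergence of the solutions in $X_1$, locally uniformly on $[s_0,s_+)$ (resp.\ $(s_0,s_+)$).
\end{itemize}
Existence, continuation, smoothing and continuous dependence in the trace space are in \cite[Chapter 5]{PS}. One takes $p>6$ there, and uses that generators of analytic semigroups on Hilbert spaces have maximal $L^p$ regularity. The coefficients are then H\"older continuous in $s$, and the statements in the norm of $X_1$ follow from the linear theory in \cite[Chapters 4 and 6]{Lun}.

To prove (i) and (ii), it therefore suffices to show that
\[
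\mathcal A(\phi,\Phi)=\big(n^{-1}\cL\phi,\ -\gamma\phi'(0)\big),\qquad \Phi=\int\phi,
\]
generates an analytic semigroup for any positive $n\in C^1$ and any $\gamma\in\R$. Below, functions are complex valued and constants may depend on $n$ and $\gamma$.

\subsection*{Resolvent estimate}

The functions $W'/W-1/\xi$ and $\alpha/W-1/\xi$ are bounded. With $v=\phi'-\phi'(0)$, we thus have $W\cL\phi=v'+3v/\xi+O(\|\phi'\|_\infty)$. The map $v'\mapsto v'+3v/\xi$ is bounded on $L^2$ by Hardy's inequality. It is coercive, because $\operatorname{Re}\int\overline{v'}\,v/\xi\ge0$. Hence it is invertible, and
\begin{equation}\label{elliptic}
\|\phi''\|\le\|W\cL\phi\|+C\|\phi'\|_\infty .
\end{equation}
It follows that $\lambda-\mathcal A:X_1\to X_0$ is a compact perturbation of an isomorphism, and so is Fredholm of index zero. It remains to prove an a priori estimate for $\operatorname{Re}\lambda\ge0$ and $\delta:=|\lambda|^{-1/3}$ small.

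Let $(\lambda-\mathcal A)(\phi,\Phi)=(f,f_0)$. Set $a=|\lambda|\,\|W\phi\|$ and $b=\|Wf\|+|f_0|$. From \eqref{elliptic} and \eqref{interp},
\[
\|\phi''\|+\delta^{-1/2}\|\phi'\|_\infty+\delta^{-3/2}\|\phi\|_\infty\lesssim a+b .
\]
The second component of the equation then gives $|\lambda\Phi|\lesssim a+b$. We multiply the first component by $nW^2\overline\phi$ and integrate:
\begin{equation}\label{res}
\lambda\int nW^2|\phi|^2+\int W|\phi'|^2=2\int W'\phi'\overline\phi-3\alpha\phi'(0)\overline\Phi+\int nW^2f\overline\phi .
\end{equation}
The last two terms are $O(\delta^3\mathcal R)$, where $\mathcal R=\delta^{1/2}(a+b)^2+ab$. Moreover
\begin{equation}\label{res2}
2\operatorname{Re}\int W'\phi'\overline\phi=\|W\phi\|^2-\alpha|\phi(0)|^2 .
\end{equation}
The real part of \eqref{res} therefore gives $\int W|\phi'|^2\lesssim\delta^3\mathcal R$. Splitting the next integral at $\xi=\theta\delta$, we get
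\[
\int|\phi'||\phi|\lesssim\delta^3\big(\theta(a+b)^2+\theta^{-3/2}\mathcal R^{1/2}a\big).
\]
Taking absolute values in \eqref{res}, we arrive at
\[
a^2\lesssim\theta(a+b)^2+\theta^{-3/2}\mathcal R^{1/2}a+\mathcal R .
\]
We choose first $\theta$ and then $\delta$ small, and obtain $a\lesssim b$. Thus $|\lambda|\,\|(\phi,\Phi)\|_{X_0}\lesssim\|(f,f_0)\|_{X_0}$ on a right half-plane, and $\mathcal A$ generates an analytic semigroup.

\subsection*{Proof of (iii)}

The differential of $n\mapsto(WF,P)$ at $n=1$ is $\phi\mapsto\big(W(\phi-\cL\phi),-3\alpha\phi'(0)\big)$. As above, it is Fredholm of index zero. If $\phi$ is in its kernel, then \eqref{res} and \eqref{res2} with $\lambda=n=1$ give $\int W|\phi'|^2+\alpha|\phi(0)|^2=0$. Hence $\phi=0$, and the inverse function theorem applies. \qed

\end{document}
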